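\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{Frequency selection and stability of steep global modes\\ using estimates at the branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a proof of the frequency selection criterion of Pier, Huerre, Chomaz and Couairon for self-sustained oscillations in slowly varying media. For parabolic systems, under hypotheses on the equations with frozen coefficients only, we construct time-periodic solutions with a steep front at the onset of absolute instability. There is one for each zero of the Airy function. The first is nonlinearly stable and the others are spectrally unstable. We verify all hypotheses for the complex Ginzburg--Landau equation under explicit inequalities on its coefficients. The proof rests on the fact that a pulled front whose Evans function does not vanish at the branch point acts as a Dirichlet boundary for its own leading edge.
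\end{abstract}

\section{Introduction}

We study self-sustained oscillations of the parabolic system
\begin{equation}\label{pde}
u_t=D(\eps x)u_{xx}+B(\eps x)u_x+f(\eps x,u),\qquad t>0,\quad x\in\R,\quad u\in\R^n,
\end{equation}
where $0<\eps\ll1$, $f(X,0)=0$, and $D+D^T$ is uniformly positive definite. The coefficients are smooth, all their derivatives are bounded for bounded $u$, and they have limits as $X=\eps x\to\pm\infty$. We picture a flow from right to left. For $X>0$ small disturbances of $u=0$ decay or are swept downstream, and at $X=0$ this state becomes absolutely unstable.

Pier, Huerre, Chomaz and Couairon \cite{PHCC} predicted in 1998 that such a medium oscillates as a whole at the absolute frequency $\omega_0$ of the station $X=0$. In their \emph{steep global mode}, a pulled front of Dee--Langer type \cite{DL} stands at this station and imposes its frequency on the waves downstream. Matched asymptotic expansions, including an Airy layer and corrections of order $\eps^{2/3}$, were developed in \cite{CC,PHC}. The criterion has become a standard tool for wakes and other open flows; see \cite{PH} and the review \cite{Chomaz}. To our knowledge it has not been proved, even for the Ginzburg--Landau equation for which it was proposed.

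The closest mathematical results concern quenching. For a slow ramp in the real Allen--Cahn equation, Goh, Kaper, Scheel and Vo \cite{GKSV} obtained stable monotone steady fronts and their Airy delay. No frequency is selected in that problem. For a step in the complex Ginzburg--Landau equation, fronts were constructed in \cite{GS}, and their spectral stability was proved in a perturbative regime in \cite{GdR}. A slow ramp in that equation was recently studied by multiple scales and numerical continuation in \cite{GKPR}.

The obstacle is that the front at $X=0$ has no spectral gap in any exponential weight, because its essential spectrum ends at a branch point on the imaginary axis. The slow variation breaks this spectrum into eigenvalues. Both existence and stability depend on where they lie.

We locate them with the idea used by Faye and Holzer \cite{FH}, following an observation of Sandstede and Scheel \cite{SS}, in their proof of Gallay's theorem \cite{Gallay}. A critical front has a tail $xe^{-\eta_0x}$, so its derivative is unbounded in the weighted space and gives no zero of the Evans function at the branch point. The front then acts on its leading edge as an absorbing boundary, as in the formal theory of \cite{EvS}. In \cite{FH} this produces the bound $(1+|x|)t^{-3/2}$. Here it produces the Dirichlet problem for a complex Airy operator. The argument has four parts.
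\begin{itemize}
\item We join the front to an Airy function upstream and to slowly varying waves downstream.
\item We show that the linearization at any nearby function reduces to the Airy problem.
\item We deform the approximate solution into an exact one, adjusting its frequency and position.
\item We compute one further eigenvalue, of order $\eps$, whose sign the Airy problem does not determine.
\end{itemize}

We now state the hypotheses. Let $M(\nu,X)=D(X)\nu^2+B(X)\nu+f_u(X,0)$.

\medskip\noindent\textbf{(H1) Onset of absolute instability.}
There are $\omega_0>0$, $k_0\in\R$ and a smooth function $\eta_+\ge0$ on $[0,\infty)$, equal to $\eta_0>0$ near $0$ and to zero near $+\infty$, with the following properties. For $X\in[0,\infty]$ and $\ell\in\R$, the eigenvalues of $M(-\eta_+(X)+i\ell,X)$ have negative real part, except for algebraically simple eigenvalues $\pm i\omega_0$ at $(\ell,X)=(\pm k_0,0)$. With $\nu_0=-\eta_0+ik_0$, the eigenvalue $i\omega_0$ continues to the eigenvalue
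\begin{equation}\label{disp}
i\omega_0+a(\nu-\nu_0)^2-bX+O\big(|\nu-\nu_0|^3+|X||\nu-\nu_0|+X^2\big)
\end{equation}
of $M(\nu,X)$, where $\Re a>0$ and $\Re b>0$.

\medskip
The frozen equation at station $X$ and frequency $\omega_0$ is
\begin{equation}\label{frozen}
\omega_0w_\tau=D(X)w_{xx}+B(X)w_x+f(X,w),\qquad (x,\tau)\in\R\times\T,\quad \T=\R/2\pi\mathbb Z.
\end{equation}
We call a solution $w$ \emph{stable in the weight} $\Omega(x)$ if, for every $\lambda$ with $\Re\lambda\ge0$, the equation
\[
\lambda v+\omega_0v_\tau=D(X)v_{xx}+B(X)v_x+f_u(X,w)v
\]
has no nonzero solution on $\R\times\T$ with $\Omega v$ bounded. We write $Q_y=[y-1,y+1]\times\T$.

\medskip\noindent\textbf{(H2) Waves downstream.}
For $X\in[-\infty,0]$, equation \eqref{frozen} has solutions $W(\tau+k(X)x;X)$, with $(W,k)\in C^2(\T)\times\R$ continuous in $X$. There is $X_1\in(-\infty,0)$ such that $W(\cdot;X)\equiv0$ if and only if $X\le X_1$. Put
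\[
\dist_X(w;y)=\min_{\theta}\|w-W(\tau+k(X)x+\theta;X)\|_{L^\infty(Q_y)}.
\]
\begin{itemize}
\item[(a)] Each of these solutions is stable in the weight $e^{\eta_-(X)x}$. Here $\eta_-\ge0$ is smooth, is a positive constant near $0$, and vanishes near $-\infty$.
\item[(b)] There is $\delta_0>0$ such that, if $w$ solves \eqref{frozen} at some $X\in[-\infty,0]$ and $\dist_X(w;y)\le\delta_0$ for all $y$, then either $w$ is a translate of the wave, or $X>X_1$ and $w\to0$ as $x\to+\infty$.
\end{itemize}

\noindent\textbf{(H3) Pulled front.}
At $X=0$, equation \eqref{frozen} has a solution $q$ with $q-W(\tau+k(0)x;0)\to0$ as $x\to-\infty$ and
\begin{equation}\label{tail}
e^{\eta_0x}q=2\Re\big[e^{i(k_0x+\tau)}(xv_0+v_1)\big]+O(e^{-cx}),\qquad x\to+\infty,
\end{equation}
for some $c>0$, both with derivatives up to order two. Here $v_0\ne0$, and $e^{\nu_0x+i\tau}(xv_0+v_1)$ solves the linearization of \eqref{frozen} at zero. The front is stable in a smooth positive weight $\Omega_*$ equal to $e^{\eta_\pm(0)x}$ for $\pm x\ge1$.

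\medskip
Condition (H2a) allows the waves to be convectively unstable. Condition (H2b) describes a branch that is hyperbolic for the dynamics in $x$ and ends in a supercritical Hopf bifurcation. At $\lambda=0$, (H3) is the absence of a resonance, that is, of a zero of the Evans function at the branch point. It is the time-periodic form of the condition in \cite{FH,AS}.

Let $0>\zeta_1>\zeta_2>\cdots$ be the zeros of the Airy function and put $s_m=\zeta_m\,a^{1/3}b^{2/3}$, with principal powers. Since $\Re(a^{1/3}b^{2/3})>0$, we have $0>\Re s_1>\Re s_2>\cdots$.

\begin{thm}\label{main}
Assume (H1)--(H3) and fix $m\ge1$. For all small $\eps>0$, equation \eqref{pde} has a solution $u_\eps(x-x_\eps,\omega_\eps t)$, with $u_\eps$ exponentially localized in its first argument and of minimal period $2\pi$ in its second, such that
\begin{equation}\label{law}
\omega_\eps=\omega_0+\frac{\Im(s_m\bar b)}{\Re b}\,\eps^{2/3}+O(\eps),\qquad
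x_\eps=\frac{\Re s_m}{\Re b}\,\eps^{-1/3}+O(1).
\end{equation}
On each half-line $x\ge-L$ we have $u_\eps=q+O(\eps^{1/3})$, and $\dist_{\eps y}(u_\eps;y)\to0$ as $(\eps,y)\to(0,-\infty)$.
\begin{itemize}
\item[(i)] Let $m=1$. For some $c_0>0$, the Floquet exponents with real part at least $-c_0\eps^{2/3}$ are, modulo $i\omega_\eps\mathbb Z$, the two simple exponents
\[
0\qquad\text{and}\qquad\lambda_\eps=-\eps\Big(\frac{\Re b}{\eta_0}+o(1)\Big).
\]
The periodic orbit is stable in the space $BUC(\R)$ of bounded uniformly continuous functions. Every solution starting close enough to it converges exponentially to a time translate of the periodic solution.
\item[(ii)] If $m\ge2$, there is an unstable Floquet exponent $\eps^{2/3}(s_1-s_m+o(1))$.
\end{itemize}
\end{thm}

Our second result has no spectral hypothesis. After scaling $x$ and removing a plane wave factor, the Ginzburg--Landau equation with constant drift and varying complex growth rate reads
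\begin{equation}\label{cgl}
A_t=a(\partial_x+1)^2A+\big(i\omega_0+\mu(\eps x)\big)A-\kappa|A|^2A,\qquad \omega_0\in\R,\quad\mu(0)=0.
\end{equation}
We take $\mu$ as regular as the coefficients of \eqref{pde}.

\begin{thm}\label{thmcgl}
Let $\Re a>0$, $\Re(a\bar\kappa)>0$ and $|\Im\kappa|<\sqrt3\,\Re\kappa$. Suppose that $\Re\mu<0$ for $X>0$, that $\Re\mu'(0)<0$, and that $\Re\mu(\pm\infty)<-|a|^2/\Re a$. Suppose that there are continuous real functions $R,k$ on $[-\infty,0]$ satisfying
\begin{equation}\label{branch}
\kappa R=a(1+ik)^2+\mu,\qquad \Re\big(a\bar\kappa(1+ik)\big)>0,\qquad (2\Re\kappa-|\kappa|)\max(R,0)>\Re\mu,
\end{equation}
and that $R(X)$ has the sign of $X-X_1$ for some $X_1\in(-\infty,0)$. Then the existence, expansion and stability statements of Theorem~\ref{main} hold for \eqref{cgl}, with $b=-\mu'(0)$. The solutions have the form $e^{i\omega_\eps t}A_\eps(x-x_\eps)$.
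\end{thm}

The equation in \eqref{branch} is the nonlinear dispersion relation, and the first inequality excludes folds of the branch. Every admissible pair $(a,\kappa)$ occurs. For instance, if $\mu=\kappa\tilde\mu$ with $\tilde\mu$ real, then $k$ is constant and $R=R(0)+\tilde\mu$, and \eqref{branch} holds as soon as $(|\kappa|-\Re\kappa)\sup\tilde\mu<(2\Re\kappa-|\kappa|)R(0)$.

In contrast with \cite{GKSV,GS,GdR}, Theorem~\ref{main} uses neither a comparison principle nor a gauge symmetry, and Theorem~\ref{thmcgl} does not require the dispersion coefficients to be small or close to each other. The stability statement is local, with a neighborhood that depends on $\eps$. As in \cite{PHCC}, our medium is stable far downstream, whereas the ramp in \cite{GKPR} leaves it unstable there. We obtain the linear estimates by rescaling and contradiction, a common device in gluing problems. This takes the place of the explicit Green's function of \cite{FH}.

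Section~\ref{secprelim} constructs the approximate solution. Section~\ref{secbranch} contains the analysis at the branch point, from which Section~\ref{seclin} deduces bounds on the linearized operator. Theorems~\ref{main} and~\ref{thmcgl} are proved in Sections~\ref{secmain} and~\ref{seccgl}.

\section{Preliminaries and approximate solutions}\label{secprelim}

Fix $m$ and set $h=\eps^{1/3}$. For $\alpha\in\R^2$ put
\[
\omega=\omega_0+h^2\alpha_1,\qquad X=h^2\alpha_2+\eps x.
\]
The function $u(x-\alpha_2/h,\omega t)$ solves \eqref{pde} if and only if
\[
\cF(u,\alpha):=-\omega u_\tau+D(X)u_{xx}+B(X)u_x+f(X,u)=0.
\]
We define $\alpha^0\in\R^2$ by $i\alpha^0_1+b\alpha^0_2=s_m$. Then \eqref{law} says that $\alpha=\alpha^0+O(h)$.

Let $\Omega=\Omega_*$ on $[-1,1]$, and $\Omega(x)=\exp\int_0^x\eta_\pm(\eps y)\,dy$ for $\pm x\ge1$. There is $X_0>0$ such that $\Omega=\Omega_*$ for $|x|\le X_0/\eps$. For fixed $\eps$, both $\Omega$ and $1/\Omega$ are bounded. The weighted linearization is
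\[
\cL=\Omega\,\partial_u\cF(u,\alpha)\,\Omega^{-1}.
\]

Let $|z|_y$ be the $L^2(Q_y)$ norm of $(z,z_x,z_{xx},z_\tau)$. Bounded sets for this norm are precompact in $C^0(Q_y)$. For $0<\gamma\le1$ put
\[
\rho_\gamma(y)=\min\{1+\max(y,0),\,1/\gamma\},\qquad
\|z\|_\gamma=\sup_y\frac{|z|_y}{\rho_\gamma(y)},\qquad
\|g\|_\cY=\sup_y\|g\|_{L^2(Q_y)}.
\]
The norms $\|\cdot\|_\gamma$ all define the same space $\cX$, and $\cF:\cX\times\R^2\to\cY$ is smooth. For bounded $u$, $\alpha$ and $\lambda$ we have the interior estimate
\begin{equation}\label{interior}
|z|_y\le C\sum_{l=-1}^1\Big(\|(\cL-\lambda)z\|_{L^2(Q_{y+l})}+\|z\|_{L^2(Q_{y+l})}\Big),
\end{equation}
uniformly for small $\eps$. It follows by localizing and testing with $\bar z_{xx}$, and it also holds without the weight.

We turn to the limit problem. Let $\cA=a\partial_\xi^2-b\xi$. By a \emph{Dirichlet solution} we mean a bounded solution in $W^{2,\infty}_{\rm loc}[0,\infty)$ that vanishes at $0$. Fix $c_0\in(0,1)$ smaller than $|\Re(s_l-s_m)|$ for all $l\ne m$.

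\begin{lem}\label{airy}
\begin{itemize}
\item[(i)] The equation $(\cA-s)\Psi=0$ has a nonzero Dirichlet solution if and only if $s=s_l$ for some $l$. The solution $\Phi_l$ with $\Phi_l'(0)=1$ decays exponentially with all its derivatives.
\item[(ii)] The equation $(\cA-s_l)\Psi=\Phi_l$ has no Dirichlet solution.
\item[(iii)] Let $|\Lambda|\le c_0$ and $c\in\C$. If $\Psi$ is a Dirichlet solution of $(\cA-s_m-\Lambda)\Psi=c\Phi_m$ with $\Psi'(0)=0$, then $c=0$ and $\Psi=0$.
\end{itemize}
\end{lem}

\begin{proof}
Since $|\arg(b/a)^{1/3}|<\pi/3$, the bounded solutions of the equation in (i) are the multiples of $\mathrm{Ai}\big((b/a)^{1/3}\xi+sa^{-1/3}b^{-2/3}\big)$. This gives (i). Multiplying the equation for $\Phi_l$ by $\Phi_l'$ and integrating yields $\int_0^\infty\Phi_l^2=a/b$. Multiplying the equation in (ii) by $\Phi_l$ would yield $\int_0^\infty\Phi_l^2=0$, so (ii) holds.

In (iii), if $\Lambda=0$ then $c=0$ by (ii). If $\Lambda\ne0$, then $\Psi+c\Phi_m/\Lambda=0$ by (i), and the derivative at $0$ gives $c=0$. In both cases $\Psi=0$ follows from $\Psi(0)=\Psi'(0)=0$.
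\end{proof}

We write $\Phi=\Phi_m$, $E=e^{i(k_0x+\tau)}$, $M_X=\partial_XM(\nu_0,0)$ and
\[
P(\nu)=M(\nu_0+\nu,0)-i\omega_0=P_0+P_1\nu+P_2\nu^2.
\]
By (H1), the only root of $\det P$ on the imaginary axis is a double root at $0$. By (H3), $P_0v_0=0$ and $P_0v_1+P_1v_0=0$. Choose row vectors with $v_0^*P_0=0$, $v_0^*v_0=1$ and $v_1^*P_0+v_0^*P_1=0$. The last equation is solvable because $v_0^*P_1v_0=0$. Perturbation of the simple eigenvalue \eqref{disp} gives
\begin{equation}\label{ab}
a=v_0^*(P_1v_1+P_2v_0)=(v_1^*P_1+v_0^*P_2)v_0,\qquad b=-v_0^*M_Xv_0.
\end{equation}
Hence there are $v_2,v_3$ with $P_0v_2+P_1v_1+P_2v_0=av_0$ and $P_0v_3+M_Xv_0=-bv_0$.

Put $W_0=W(\tau+k(0)x;0)$, and fix $L\ge1$ such that $|q-W_0|\le\delta_0/4$ for $x\le1-L$.

\begin{lem}\label{approx}
There are real functions $u^0\in\cX$ such that, as $\eps\to0$,
\[
\|\Omega\cF(u^0,\alpha^0)\|_\cY\le Ch^2,\qquad \|\cF(u^0,\alpha^0)\|_\cY\to0,\qquad \|\Omega u^0\|_h\le C.
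\]
Moreover $u^0=q+O(h^2)$ for $x\ge-\eps^{-1/2}$, $\dist_{\eps y}(u^0;y)\le\delta_0/2$ for $y\le-L$, and
\begin{equation}\label{shape}
h\Omega u^0=2\Re[\Phi(hx)Ev_0]+O(h)\quad\text{in }C^2([1,\infty)\times\T).
\end{equation}
\end{lem}

\begin{proof}
\emph{Upstream.} Take $\alpha=\alpha^0$ and $\phi(x)=h^{-1}\Phi(hx)$, so that $a\phi''=(bX+i(\omega-\omega_0))\phi$. Put
\[
Y=\phi v_0+\phi'v_1+\phi''v_2+X\phi v_3,\qquad Y_*=xv_0+v_1.
\]
The decay of $\Phi$ gives $X^p\phi^{(l)}=O(h^{2p+l-1})$ on $x\ge0$ for all $p,l\ge0$. By the choice of the $v_i$,
\begin{equation}\label{linres}
\big(M(\nu_0+\partial_x,X)-i\omega\big)Y=\big(a\phi''-bX\phi-i(\omega-\omega_0)\phi\big)v_0+O(h^2)=O(h^2).
\end{equation}
Since $\Phi(0)=\Phi''(0)=0$ and $\Phi'(0)=1$, the function $Y-Y_*$ and its first two derivatives are $O(h^2(1+x)^3)$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $x\ge0$ define
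\[
u^0=\chi(h^{-2}-x)\Big(q+2\chi(x)e^{-\eta_0x}\Re[E(Y-Y_*)]\Big).
\]
On $[0,1]$ the residual is $O(h^2)$. On $[1,h^{-2}-1]$ we subtract the equation of $q$, and the weighted residual splits into three terms. The first is given by \eqref{linres}. The second is the change of the linear coefficients acting on the remainder in \eqref{tail}, and is $O(h^2(1+x)e^{-cx})$. The third is the difference of the nonlinear terms, and is $O(h^2(1+x)^4e^{-\eta_0x})$. The error from the cutoff at $h^{-2}$ is exponentially small in $1/h$.

\emph{Downstream.} Extend $W$ and $k$ by constants to $X\ge0$. Let $W^\eps,k^\eps$ be their averages over $[X+\eps^{1/2},X+2\eps^{1/2}]$ against a rescaled smooth kernel. For $x\le0$ define
\[
u^0=W^\eps\Big(\tau+\int_0^xk^\eps(\eps y)\,dy;\eps x\Big)+q-W_0.
\]
On $[-\eps^{-1/2},0]$ this equals $q$, and the residual is $O(h^2+\eps|x|)$. Further left the residual tends to zero uniformly. Indeed $W$ and $k$ are uniformly continuous in $X$, derivatives through the slow variable are $O(\eps^{1/2})$, and $q-W_0\to0$. In that region $\Omega\le e^{-c\eps^{-1/2}}$.

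The other assertions follow directly from the two formulas for $u^0$.
\end{proof}

We will argue along sequences $\eps=\eps_j\to0$, usually omitting the index. A sequence of real pairs $(u,\alpha)\in\cX\times\R^2$ is \emph{admissible} if
\begin{gather}
\|\Omega(u-u^0)\|_h+|\alpha-\alpha^0|\to0,\label{A1}\\
\dist_{\eps y}(u;y)\to0\quad\text{for every sequence }y=y_j\to-\infty.\label{A2}
\end{gather}
The phase of the waves far downstream is left free. Along an admissible sequence, $u$ is uniformly bounded, $u\to q$ locally uniformly, and $|u|\le C\rho_h/\Omega$.

Translate $\cL$ by any sequence $y$. Along a subsequence, its coefficients converge locally uniformly to those of a weighted linearization of \eqref{frozen}. Up to translation, this is the linearization at
\begin{itemize}
\item the wave at $X=\lim\eps y$, with weight $e^{\eta_-(X)x}$, if $y\to-\infty$;
\item the front, with weight $\Omega_*$, if $y$ is bounded;
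\item the zero state at $X=\lim\eps y$, with weight $e^{\eta_+(X)x}$, if $y\to+\infty$.
\end{itemize}
We call these the \emph{limit operators}. Suppose that $\lambda$ converges, and that functions bounded in each seminorm $|\cdot|_{y'}$ solve the translated equations with right-hand sides tending to zero in $L^2_{\rm loc}$. By compactness and \eqref{interior}, a subsequence converges in each seminorm to a solution of the limit equation.

\begin{lem}\label{track}
Suppose that \eqref{A1} holds, that $\|\cF(u,\alpha)\|_\cY\to0$, and that $\dist_{\eps y}(u;y)\le\delta_0$ for all $y\le-L$. Then the sequence is admissible.
\end{lem}

\begin{proof}
Put $d_j(y)=\dist_{\eps_jy}(u_j;y)$. If \eqref{A2} fails, then along a subsequence $d_j\ge\delta_*>0$ at points tending to $-\infty$. Given $0<\delta\le\delta_*$, choose $L_\delta$ with $\dist_0(q;y)\le\delta/2$ for $y\le-L_\delta$. Let $y_j(\delta)$ be the largest $y\le-L_\delta$ with $d_j(y)\ge\delta$. Since $u_j\to q$ locally, $y_j(\delta)\to-\infty$.

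Along a further subsequence, $\eps_jy_j(\delta)\to X^\delta$ and $u_j(y_j(\delta)+\cdot)$ converges locally uniformly to a solution $w$ of \eqref{frozen} at $X^\delta$. The function $\dist_{X^\delta}(w;y)$ is at most $\delta_0$ everywhere, equals $\delta$ at $y=0$, and is at most $\delta$ for $y\ge0$. By (H2b), $X^\delta>X_1$ and $w\to0$ at $+\infty$. Therefore
\[
\|W(\cdot;X^\delta)\|_\infty\le\delta.
\]
Apply this first with $\delta=\delta_*$. Then apply it with $\delta<\delta_*$ smaller than the minimum of $\|W(\cdot;X)\|_\infty$ over $[X^{\delta_*},0]$, which is positive. For large $j$ we have $y_j(\delta)\ge y_j(\delta_*)$, so $X^\delta\in[X^{\delta_*},0]$. This is a contradiction.
\end{proof}

\section{Estimates near the branch point}\label{secbranch}

In this section we fix an admissible sequence and a sequence $\lambda\to0$ with $\Re\lambda\ge-h^2$. After extraction we are in one of two regimes:
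\begin{itemize}
\item[(a)] $\lambda/h^2$ is bounded, and we put $\gamma=h$;
\item[(b)] $|\lambda|/h^2\to\infty$, and we put $\gamma=|\lambda|^{1/2}$.
\end{itemize}
In both regimes we may assume that $\lambda/\gamma^2\to\Lambda$. We write $\rho=\rho_\gamma$.

For a function $g$ on $\R\times\T$, let $g_\pm(x)=\frac1{2\pi}\int_\T E^{\mp1}g\,d\tau$. If $\|g\|_\cY=O(\gamma)$, then along a subsequence the functions
\[
\gamma^{-1}v_0^*\,g_+(\xi/\gamma),\qquad \gamma^{-1}\overline{v_0^*}\,g_-(\xi/\gamma)
\]
converge weakly in $L^2_{\rm loc}(0,\infty)$ to bounded functions $G_\pm$. We call these the \emph{profiles} of $g$. We write formulas for the sign $+$. Those for the sign $-$ are obtained by conjugating all coefficients except $\lambda$ and $\Lambda$.

Define an amplitude $\psi=\psi_+$ and a slope $J=J_+$ by
\[
a\psi=v_0^*P_2z_++v_1^*(P_1z_++P_2z_+'),\qquad aJ=v_0^*(P_1z_++P_2z_+').
\]
By \eqref{ab}, $(\psi,J)=(1,0)$ when $z_+=v_0$, and $J=1$ when $z_+=xv_0+v_1$. Direct differentiation gives
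\begin{equation}\label{ode}
\psi'=J+a^{-1}v_1^*\cR,\qquad aJ'=v_0^*\cR,\qquad\text{where }\cR=P(\partial_x)z_+.
\end{equation}
We also set $\Pi_\pm z=h^{1/2}\psi_\pm(h^{-1/2})$. The map $\Pi=(\Pi_+,\Pi_-):\cX\to\C^2$ is bounded and onto. Its kernel $\cX_0$ is invariant under complex conjugation.

\begin{prop}\label{key}
Suppose that $(\cL-\lambda)z=g$, with $\|z\|_\gamma\le C$ and $\|g\|_\cY\le C\gamma$. Along a subsequence, let $\Psi_\pm$ and $G_\pm$ be the profiles of $\gamma^2z$ and of $g$.
\begin{itemize}
\item[(i)] In regime (a), $\Psi_+$ is a Dirichlet solution of $(\cA-s_m-\Lambda)\Psi_+=G_+$, and $\Pi_+z\to\Psi_+'(0)$. In regime (b), it is a Dirichlet solution of $a\Psi_+''-\Lambda\Psi_+=G_+$. The corresponding statements hold for $\Psi_-$.
\item[(ii)] If $\|g\|_\cY=o(\gamma)$ and $\Psi_\pm=0$, then $\|z\|_\gamma\to0$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the leading edge.} Let $y\to+\infty$ with $\eps y\to0$. Every limit of $z(y+\cdot)/\rho(y)$ is a bounded solution of
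\begin{equation}\label{edge}
-\omega_0z_\tau+M(\partial_x-\eta_0,0)z=0.
\end{equation}
By (H1) and Fourier series in $\tau$, it is a linear combination of $Ev_0$ and $\bar E\bar v_0$. The functionals $\psi_\pm$ return its coefficients. Thus, along all such sequences $y$,
\begin{equation}\label{polar}
\big|z-\psi_+(y)Ev_0-\psi_-(y)\bar E\bar v_0\big|_y=o(\rho(y)).
\end{equation}

For $1\le x\le X_0/\eps$ we have $(f_u(X,u)-f_u(X,0))z=O(e^{-\eta_0x/2})$. The equation for $z_+$ therefore reads
\[
\cR=\big(\lambda+i(\omega-\omega_0)\big)z_+-\big(M(\nu_0+\partial_x,X)-M(\nu_0+\partial_x,0)\big)z_++g_++O(e^{-\eta_0x/2}).
\]
We measure errors in $L^2(x-1,x+1)$, for $2\le x\le X_0/\eps-1$. Since $\rho\le1/\gamma$,
\begin{equation}\label{rough}
\cR=O\big((\gamma^2+\eps x)/\gamma\big)+O(e^{-\eta_0x/2}).
\end{equation}
Where $x\to\infty$ and $\eps x\to0$, equations \eqref{polar} and \eqref{ab} and the convergence $\alpha\to\alpha^0$ give
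\begin{equation}\label{fine}
v_0^*\cR=(\lambda+h^2s_m+b\eps x)\psi+v_0^*g_++o\big((\gamma^2+\eps x)/\gamma\big)+O(e^{-\eta_0x/2}).
\end{equation}

\emph{Step 2: the scale $1/\gamma$.} We have $|\psi|+|J|\le C\rho$ and $\eps\le\gamma^3$. For $2\le x\le x'\le N/\gamma$, equations \eqref{ode} and \eqref{rough} give
\begin{equation}\label{incr}
|J(x')-J(x)|+\Big|\psi(x')-\psi(x)-\int_x^{x'}J\Big|\le C_N\gamma(1+x'-x)+Ce^{-\eta_0x/2}.
\end{equation}
In particular $J$ is bounded on $[2,N/\gamma]$. By the Arzel\`a--Ascoli argument,
\[
\gamma\psi(\xi/\gamma)\to\Psi(\xi),\qquad J(\xi/\gamma)\to\Psi'(\xi)
\]
locally uniformly on $(0,\infty)$, where $\Psi=\Psi_+$ by \eqref{polar}. The function $\Psi'$ is Lipschitz on each interval $(0,N]$, and $|\Psi(\xi)|\le C\min(\xi,1)$. Passing to the limit in \eqref{ode} with the help of \eqref{fine} gives the equations in (i).

Now take $x'=\xi/\gamma$ in \eqref{incr}, let $j\to\infty$, and then let $\xi\to0$. For any sequence $y\ge2$ with $\gamma y\to0$ we obtain
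\begin{equation}\label{slope}
|J(x)-\Psi_+'(0)|\le Ce^{-\eta_0x/2}+o(1)\quad\text{uniformly for }2\le x\le y.
\end{equation}
Together with \eqref{incr}, this gives
\begin{equation}\label{ratio}
\psi(y)/y\to\Psi_+'(0)\quad\text{if }y\to\infty\text{ and }\gamma y\to0.
\end{equation}
In regime (a) we may take $y=h^{-1/2}$. This completes the proof of (i).

For (ii), suppose on the contrary that $|z|_y\ge c\rho(y)$ along a subsequence, for some $c>0$ and some points $y=y_j$. If $y\to-\infty$, or if $\eps y\to X\in(0,\infty]$, then $z(y+\cdot)/\rho(y)$ has a nonzero bounded limit. This contradicts (H2a) or (H1). Two cases remain.

\emph{Step 3: $y$ is bounded.} Then $z$ has a nonzero limit $z_\infty$ in the kernel of the weighted linearization at $q$. It is bounded for $x\le0$ and grows at most linearly for $x\ge0$. By \eqref{slope}, its slopes $J_\pm$ tend to zero at $+\infty$.

We claim that $z_\infty$ is bounded. The function $\chi z_\infty$ solves \eqref{edge} with an exponentially decaying right-hand side. For the modes $e^{il\tau}$ with $l\ne\pm1$, (H1) gives
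\[
\big|(M(i\ell-\eta_0,0)-il\omega_0)^{-1}\big|\le\frac{C}{1+|l|+\ell^2},\qquad\ell\in\R.
\]
By Fourier transform, the sum of these modes lies in $L^2(\R\times\T)$ together with one derivative in $\tau$ and two in $x$. It is therefore bounded.

The mode $l=1$ solves $P(\partial_x)z_{\infty,+}=O(e^{-\eta_0x/2})$ and grows at most linearly. Hence
\[
z_{\infty,+}=c_1v_0+c_2(xv_0+v_1)+o(1)\quad\text{as }x\to+\infty,
\]
together with its first derivative, and $c_2=\lim J_+=0$. The same holds for $l=-1$. So $z_\infty$ is bounded, which contradicts the absence of a resonance in (H3).

\emph{Step 4: $y\to+\infty$ and $\eps y\to0$.} By \eqref{polar}, it suffices to show that $\psi_\pm(y)=o(\rho(y))$. If $\gamma y\to0$, this follows from \eqref{ratio}. If $\gamma y$ has a positive finite limit, it follows from $\Psi_\pm=0$.

Let $\gamma y\to\infty$, and put $\vartheta=(\gamma^2+\eps y)^{1/2}$. Then $\vartheta\to0$ and $\vartheta y\to\infty$. In both regimes $h/\vartheta\to0$ and $(|\lambda|+\eps y)/\vartheta^2\to1$. Define
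\[
\tilde\Psi(\xi)=\gamma\psi(y+\xi/\vartheta),\qquad \tilde J(\xi)=(\gamma/\vartheta)J(y+\xi/\vartheta).
\]
For bounded $\xi$, \eqref{rough} gives $\cR=O(\vartheta^2/\gamma)$. The exponential term is negligible because $e^{-\eta_0y/4}=o(\gamma)$. By \eqref{ode},
\[
|\tilde J(\xi')-\tilde J(\xi)|\le C(|\xi'-\xi|+\vartheta),\qquad
\tilde\Psi(\xi')-\tilde\Psi(\xi)=\int_\xi^{\xi'}\tilde J+o(1).
\]
Since $\tilde\Psi$ is bounded, $\tilde J$ is locally bounded, and a subsequence of $(\tilde\Psi,\tilde J)$ converges locally uniformly. By \eqref{fine}, the limit of $\tilde\Psi$ is a bounded solution on $\R$ of
\[
a\Psi''=\Lambda'\Psi,\qquad \Lambda'=\lim\frac{\lambda+b\eps y}{|\lambda|+\eps y}.
\]
From $\Re\lambda\ge-h^2$ and $\Re b>0$ we get $\Re\Lambda'\ge0$ and $\Lambda'\ne0$. Hence $\Lambda'\ne-a\ell^2$ for all real $\ell$, and the limit is zero. Thus $\psi_+(y)=o(\rho(y))$, and likewise for $\psi_-$.
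\end{proof}

\section{Estimates on the linearized operator}\label{seclin}

We keep an admissible sequence fixed. The spectrum of $\cL$ is invariant under translation by $i\omega$, so we work in
\[
\Sigma=\{\lambda:\Re\lambda\ge-h^2,\ |\Im\lambda|\le\omega/2\}.
\]
Let $\mathcal S$ be the set of the numbers $s_l-s_m$, $l\ge1$, and their conjugates.

\begin{lem}\label{spec}
For large $j$, the operator $\cL-\lambda:\cX\to\cY$ is Fredholm of index zero for every $\lambda\in\Sigma$. If $\lambda_j\in\Sigma$ are eigenvalues, then $\lambda_j/h^2$ is bounded and its limit points lie in $\mathcal S$. For $\Lambda$ in a compact subset of $\{\Re\Lambda\ge-1\}\setminus\mathcal S$ and large $j$,
\begin{equation}\label{res}
\|z\|_h\le Ch^{-1}\|(\cL-h^2\Lambda)z\|_\cY.
\end{equation}
\end{lem}

\begin{proof}
The coefficients of $\cL$ are uniformly bounded. The usual energy estimate with the weights $e^{-|x-y|}$ shows that $\cL-\lambda$ is invertible for $\Re\lambda\ge C_1$, with $C_1$ independent of $j$.

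Suppose that, along a subsequence, $\lambda_j\in\Sigma$ and $\cL-\lambda_j$ is not bounded below. Then $\lambda_j$ is bounded. For any choice of $\gamma$ there is $z$ with $\|z\|_\gamma=1$ and $\|(\cL-\lambda_j)z\|_\cY=o(\gamma)$.

If $\lambda_j\to\lambda_\infty\ne0$, take $\gamma=1$ and translate to a point where $|z|_y\ge1/2$. We obtain a bounded eigenfunction of a limit operator, with $\Re\lambda_\infty\ge0$ and $\lambda_\infty\notin i\omega_0\mathbb Z$. This is excluded by (H1)--(H3). So $\lambda_j\to0$.

In regime (b) we have $|\Lambda|=1$ and $\Re\Lambda\ge0$, so $\sinh(\sqrt{\Lambda/a}\,\xi)$ is unbounded, and likewise with $\bar a$. Thus $\Psi_\pm=0$, contradicting Proposition~\ref{key}(ii). In regime (a), Lemma~\ref{airy}(i) gives the same contradiction unless $\Lambda\in\mathcal S$. This proves the statement on eigenvalues. The same argument in regime (a) proves \eqref{res}.

If the functions $z$ belong to $\cX_0$, then $\Psi_\pm'(0)=0$ in regime (a), and we reach a contradiction for every $\Lambda$. So, for large $j$ and all $\lambda\in\Sigma$, the operator $\cL-\lambda$ is bounded below on $\cX_0$. It is therefore semi-Fredholm. Its index is constant on the connected set $\Sigma$, and vanishes for $\Re\lambda\ge C_1$.
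\end{proof}

Near $\lambda=0$ we border the operator. Put
\[
p_1=-h^2\Omega u_\tau,\qquad p_2=h^2\Omega\big(D'(X)u_{xx}+B'(X)u_x+f_X(X,u)\big),\qquad p_3=h^2\Omega u_x.
\]
The first two are $\Omega\partial_{\alpha_1}\cF$ and $\Omega\partial_{\alpha_2}\cF$. All three are real and are $O(h)$ in $\cY$. By \eqref{shape}, \eqref{A1} and \eqref{ab}, their $+$ profiles for $\gamma=h$ are
\begin{equation}\label{prof}
-i\Phi,\qquad -b\Phi,\qquad \nu_0\Phi.
\end{equation}
Define $\cG(\lambda):\cX_0\times\C^2\to\cY$ by
\[
\cG(\lambda)(z,\beta)=(\cL-\lambda)z+\beta_1p_1+\beta_2p_2.
\]

\begin{lem}\label{border}
For large $j$ and $|\lambda|\le c_0h^2$, the operator $\cG(\lambda)$ is invertible and
\begin{equation}\label{bord}
\|z\|_h+|\beta|\le Ch^{-1}\|\cG(\lambda)(z,\beta)\|_\cY.
\end{equation}
If $(z(\lambda),\beta(\lambda))=\cG(\lambda)^{-1}p_3$, then $\beta_2(\lambda)\to\eta_0/\Re b$ uniformly on this disc.
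\end{lem}

\begin{proof}
If \eqref{bord} fails, there is a subsequence with $\|z\|_h+|\beta|=1$ and $\cG(\lambda)(z,\beta)=o(h)$. We may assume that $\beta\to\beta^\infty$. By Proposition~\ref{key}(i) and \eqref{prof},
\[
(\cA-s_m-\Lambda)\Psi_+=(i\beta_1^\infty+b\beta_2^\infty)\Phi,\qquad\Psi_+'(0)=0.
\]
Lemma~\ref{airy}(iii) gives $\Psi_+=0$ and $i\beta_1^\infty+b\beta_2^\infty=0$. In the same way, $\Psi_-=0$ and $-i\beta_1^\infty+\bar b\beta_2^\infty=0$. Since $\Re b\ne0$, we get $\beta^\infty=0$. Thus $(\cL-\lambda)z=o(h)$, and Proposition~\ref{key}(ii) gives $\|z\|_h\to0$, a contradiction. Invertibility follows because $\cG(\lambda)$ has index zero.

By \eqref{bord}, $\|z(\lambda)\|_h+|\beta(\lambda)|$ is bounded. Along any sequence $\lambda$ in the disc, the same passage to the limit gives
\[
\nu_0+i\beta_1^\infty+b\beta_2^\infty=0,\qquad \bar\nu_0-i\beta_1^\infty+\bar b\beta_2^\infty=0.
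\]
Adding these equations yields $\beta_2^\infty=\eta_0/\Re b$.
\end{proof}

\section{Existence and Nonlinear Stability: Proof of Theorem~\ref{main}}\label{secmain}

\textbf{Existence.} Far downstream the exact solution need not be in phase with $u^0$. We therefore remove the residual gradually, always linearizing at the current function. Let $\mathcal U_\eps$ be the closed set of real pairs $(u,\alpha)$ that satisfy
\begin{equation}\label{tube}
\|\Omega(u-u^0)\|_h+|\alpha-\alpha^0|\le h^{1/2},\qquad \sup_{y\le-L}\dist_{\eps y}(u;y)\le\delta_0,
\end{equation}
and, for some $\sigma\in[0,1]$,
\begin{equation}\label{homot}
\cF(u,\alpha)=(1-\sigma)\cF(u^0,\alpha^0),\qquad \Omega(u-u^0)\in\cX_0.
\end{equation}
By Lemmas~\ref{approx} and~\ref{track}, every sequence drawn from the sets $\mathcal U_\eps$ with $\eps\to0$ is admissible. Arguing by contradiction along such sequences, we obtain two facts for all small $\eps$ and all points of $\mathcal U_\eps$. First, the supremum in \eqref{tube} is at most $\delta_0/2$. This follows from \eqref{A2}, the local convergence $u\to q$ and the choice of $L$. Second, $\cG(0)$ is invertible and satisfies \eqref{bord} with a fixed constant $C$.

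The operator $\cG(0)$ is real, and it is the derivative of $\Omega\cF$ with respect to $(\Omega(u-u^0),\alpha)$. The implicit function theorem thus gives a curve of solutions of \eqref{homot} that starts from $(u^0,\alpha^0)$ at $\sigma=0$. As long as it stays in $\mathcal U_\eps$,
\[
\|\Omega\partial_\sigma u\|_h+|\partial_\sigma\alpha|\le Ch^{-1}\|\Omega\cF(u^0,\alpha^0)\|_\cY\le Ch.
\]
For small $\eps$, both quantities in \eqref{tube} therefore stay below half of their bounds. They are continuous on $\cX\times\R^2$, since $\Omega$ and $1/\Omega$ are bounded for fixed $\eps$. The curve is Lipschitz, so it has a limit in $\mathcal U_\eps$ at the end of any interval of existence and can be continued from there. Hence it reaches $\sigma=1$.

We obtain a solution $(u_\eps,\alpha)$ of $\cF=0$ with
\[
\|\Omega(u_\eps-u^0)\|_h+|\alpha-\alpha^0|\le Ch.
\]
With Lemma~\ref{approx} and \eqref{A2}, this gives \eqref{law} and the description of the profile. The minimal period is $2\pi$ because the first Fourier mode of $q$ is not zero. By parabolic regularity, $u_\eps$ is smooth with bounded derivatives.

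For $|\eps x|$ large, $u_\eps$ is uniformly small. It thus solves a linear equation whose coefficients are close to those of $-\omega_0\partial_\tau+M(\partial_x,\pm\infty)$. These two operators are invertible on $L^2(\R\times\T)$, by (H1), (H2a) and Plancherel's theorem. The corresponding estimates persist under small changes of the coefficients, and under conjugation with slowly varying weights. Cut off $u_\eps$ to either end, apply the estimate with a smoothed version of the weight $e^{c\min(|x|,2N-|x|)}$, and let $N\to\infty$. For small $c>0$ this gives exponential decay.

\medskip\noindent\textbf{Floquet exponents.} Consider the period map of the linearization at $u_\eps$, acting on $BUC(\R)$. Since $u_\eps$ decays, Duhamel's formula shows that it differs by a compact operator from the corresponding map for the linearization at zero. The latter comes from a sectorial operator whose limits at $\pm\infty$ are stable. Hence the essential spectral radius of the period map is less than one, uniformly in $\eps$.

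Outside this radius, the spectrum consists of eigenvalues $e^{2\pi\lambda/\omega_\eps}$ of finite multiplicity. The substitution $e^{\lambda t}\Omega^{-1}z(x,\omega_\eps t)$ identifies them, and their Jordan chains, with those of $\cL$ on $\cX$. The results of Section~\ref{seclin} apply to $u_\eps$ along every sequence $\eps\to0$.

\medskip\noindent\textbf{Stability for $m=1$.} All nonzero points of $\mathcal S$ have real part less than $-c_0$. By Lemma~\ref{spec}, for small $\eps$, the eigenvalues in $\Sigma$ with $\Re\lambda\ge-c_0h^2$ lie in the disc $|\lambda|<c_0h^2$. We count them with the help of
\[
e_1=\Omega\partial_\tau u_\eps=-h^{-2}p_1,\qquad e_2=\Omega\partial_xu_\eps=h^{-2}p_3.
\]
Differentiating $\cF=0$ in $\tau$ and in $x$ gives the exact identities
\[
\cL e_1=0,\qquad \cL e_2=-hp_2.
\]
By \eqref{interior}, $\|e_i\|_h\le C$. Proposition~\ref{key}(i) and \eqref{prof} then give $\Pi e_1\to(i,-i)$ and $\Pi e_2\to(\nu_0,\bar\nu_0)$. These vectors are independent because $\eta_0\ne0$. Therefore $\cX=\cX_0\oplus\operatorname{span}(e_1,e_2)$.

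For $z\in\cX_0$ and $(c_1,c_2)\in\C^2$ we have
\[
(\cL-\lambda)(z+c_1e_1+c_2e_2)=(\cL-\lambda)z+h^{-2}\big(\lambda c_1p_1-\eps c_2p_2-\lambda c_2p_3\big).
\]
So $\cG(\lambda)^{-1}(\cL-\lambda)$ is block triangular. Its diagonal blocks are the identity on $\cX_0$ and the matrix
\[
h^{-2}\begin{pmatrix}\lambda&-\lambda\beta_1(\lambda)\\0&-\eps-\lambda\beta_2(\lambda)\end{pmatrix}.
\]
Since $\cG(\lambda)^{-1}$ is analytic, the eigenvalues in the disc, counted with algebraic multiplicity, are the zeros of $\lambda(\eps+\lambda\beta_2(\lambda))$. We have $\eps=o(h^2)$. By Lemma~\ref{border} and Rouch\'e's theorem, the second factor has exactly one zero, namely
\[
\lambda_\eps=-\frac{\eps}{\beta_2(\lambda_\eps)}=-\eps\Big(\frac{\Re b}{\eta_0}+o(1)\Big).
\]

We conclude with the principle of linearized stability \cite[Section 8.2]{Henry}. It applies to a nonconstant periodic solution of a semilinear equation with a sectorial linear part and a smooth nonlinearity. If $1$ is a simple eigenvalue of the linearized period map, and the rest of the spectrum lies in a disc of radius less than one, then the orbit is exponentially stable with asymptotic phase. This proves (i).

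\medskip\noindent\textbf{Instability for $m\ge2$.} Let $\Delta$ be a small closed disc in the right half-plane, centered at $\Lambda_*=s_1-s_m$, whose boundary avoids $\mathcal S$. Suppose that $h^2\Delta$ contains no eigenvalue along some sequence $\eps\to0$. By Lemma~\ref{spec}, the resolvent is analytic there. The maximum principle extends \eqref{res} from $\partial\Delta$ to $\Lambda_*$. We can thus solve
\[
(\cL-h^2\Lambda_*)z=h\,\chi(x)\Phi_1(hx)Ev_0
\]
with $\|z\|_h\le C$. Proposition~\ref{key}(i) then produces a Dirichlet solution of $(\cA-s_1)\Psi=\Phi_1$, contrary to Lemma~\ref{airy}(ii). As $\Delta$ is arbitrarily small, (ii) follows.\qed

\section{The Ginzburg--Landau Equation: Proof of Theorem~\ref{thmcgl}}\label{seccgl}

We regard \eqref{cgl} as a real system with $n=2$ and check (H1)--(H3).

\medskip\noindent\textbf{Reduction to harmonic solutions.} Multiplying $A$ by a factor $e^{ict}$ changes $\omega_0$ and nothing else, so we may take $\omega_0$ large. We then use the fact that nonconstant periodic solutions cannot have very short periods, as in \cite{Yorke}.

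Let $e^{i\tau}\tilde w(x,\tau)$ be a periodic solution of frequency $\omega=\omega_0+O(1)$, with frozen or varying $\mu$, and with $|\tilde w|\le C_0$. The function $y=\tilde w_\tau\operatorname{sech}x$ has zero mean in $\tau$ and satisfies
\[
|\omega y_\tau-ay_{xx}|\le C(|y|+|y_x|),
\]
where $C$ does not depend on $\omega_0$. For integers $l\ne0$ we have $|il\omega+a\ell^2|\ge c(\omega+\ell^2)$. By Plancherel's theorem, $y=0$ once $\omega_0$ is large in terms of $C_0$.

We take $C_0=1+\max\sqrt{R_+}$, where $R_+=\max(R,0)$. This covers the solutions in (H2b) if $\delta_0\le1$. It also covers those given by Theorem~\ref{main}, since the front below satisfies $|q|^2\le R(0)$. The orbit of a harmonic solution is the circle of its phase rotations, so its stability does not depend on the choice of $\omega_0$.

For $w=e^{i\tau}A(x)$, equation \eqref{frozen} becomes $a(\partial_x+1)^2A+\mu A=\kappa|A|^2A$. As in \cite{vSH}, we use the variables $S=1+A'/A$ and $I=|A|^2$, which satisfy
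\begin{equation}\label{SI}
S'=\frac{\kappa I-\mu}{a}-S^2,\qquad I'=2I(\Re S-1).
\end{equation}
The waves are $W(\theta;X)=\sqrt{R_+(X)}\,e^{i\theta}$, up to a fixed phase. For $R>0$ they correspond to the equilibrium $(S,I)=(1+ik,R)$, whose characteristic polynomial is
\begin{equation}\label{cubic}
\nu^3+4\nu^2+\Big(4(1+k^2)-2R\Re\frac\kappa a\Big)\nu-\frac{4R}{|a|^2}\Re\big(a\bar\kappa(1+ik)\big).
\end{equation}

\medskip\noindent\textbf{Hypothesis (H1).} The eigenvalues of $M(\nu,X)$ are $a(\nu+1)^2+i\omega_0+\mu$ and $\bar a(\nu+1)^2-i\omega_0+\bar\mu$. On the line $\Re\nu=-\eta$, their largest real part is
\[
(1-\eta)^2\frac{|a|^2}{\Re a}+\Re\mu.
\]
We take $\eta_\pm=1$, except near $\pm\infty$, where $\Re\mu<-|a|^2/\Re a$ and the relevant state is zero. There we let $\eta_\pm$ decrease to zero. This gives (H1) with $\nu_0=-1$ and $b=-\mu'(0)$. It also gives (H2a) wherever $\eta_-\ne1$.

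\medskip\noindent\textbf{Hypothesis (H2b).} For solutions of the ODE, closeness on each $Q_y$ implies closeness of the derivatives. If $X>X_1$, then by \eqref{branch} the real part of \eqref{cubic} is negative for $\nu\in i\R$. So the equilibrium is hyperbolic.

The set $\{S^2:|\Re S|\le1\}$ is the convex region bounded by a parabola. The line $I\mapsto(\kappa I-\mu)/a$, $I\in\R$, leaves it at $I=R$, because \eqref{branch} gives
\begin{equation}\label{exit}
\frac{d}{dI}\Re\sqrt{\frac{\kappa I-\mu}{a}}\;\Big|_{I=R}=\Re\frac{\kappa}{2a(1+ik)}>0.
\end{equation}
If $X<X_1$, then $R<0$, and hence $\Re\sqrt{-\mu/a}>1$. So the zero solution, whose exponents are $-1\pm\sqrt{-\mu/a}$, is hyperbolic. By compactness, (H2b) holds outside any neighborhood of $X_1$, for small enough $\delta_0$.

At $X_1$ the exponents of the zero solution are $ik$ and $-2-ik$. For $X$ near $X_1$, all small bounded solutions lie on a rotation invariant center manifold $S=S_c(I,X)$. Differentiating \eqref{SI} along this manifold gives $\partial_IS_c(0,X_1)=\kappa/(2a(1+ik))$. By \eqref{exit}, $\Re S_c-1$ is strictly increasing in $I$.

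For $X\le X_1$, this function is nonnegative at $I=0$. Thus $I'>0$ whenever $I>0$, and zero is the only small bounded solution. For $X>X_1$, it vanishes at $I=R$. A small bounded solution then satisfies either $I\equiv R$, or $I\to0$ as $x\to+\infty$. This proves (H2b).

\medskip\noindent\textbf{The front.} Put $k_*=k(0)$. Since $(1+ik_*)^2=\kappa R(0)/a$ has positive real part, $k_*^2<1$. At $X=0$, the functions $I=R(0)r$ and $S=p+ik_*l$ solve \eqref{SI} if
\[
r'=2r(p-1),\qquad p'=(1-k_*^2)r-p^2+k_*^2l^2,\qquad l'=2r-2pl.
\]
The polytope $\{0\le r\le p\le1,\ r\le l\le1\}$ is forward invariant. Indeed, the plane $r=0$ is invariant, and on the other faces
\[
p'|_{p=1}\le0,\qquad l'|_{l=1}\le0,\qquad (l-r)'|_{l=r}=4r(1-p)\ge0,
\]
\[
(p-r)'|_{p=r}\ge(3-k_*^2)r(1-r)\ge0.
\]
At the vertex $(1,1,1)$, the characteristic polynomial is $\nu^3+4\nu^2+(2+6k_*^2)\nu-4(1+k_*^2)$. It has one root $\nu\in(0,1)$ and two roots with negative real part. The unstable eigenvector
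\[
(\delta r,\delta p,\delta l)=-\Big(1,\frac\nu2,\frac{2-\nu}{2+\nu}\Big)
\]
points into the interior of the polytope. We follow this branch of the unstable manifold. It defines a nowhere vanishing function $A$ that converges exponentially to a translate of the wave at $-\infty$.

Along the orbit, $r$ decreases to a limit $r_\infty<1$. If $r_\infty>0$, then $p=1$ on the limit set, whereas the equation gives $p'<0$ there. So $r_\infty=0$. On the limit set, $S'=-S^2$ and $\Re S\ge0$ for all $x\in\R$, which forces $S=0$. Hence $p\to0$ and $r=O(e^{-3x/2})$.

The function $Z=e^xA$ solves $Z''=(\kappa/a)IZ$. Therefore $Z=c_1x+c_2+O(e^{-x})$, with two derivatives. Moreover
\[
(|Z|^2)'=2p|Z|^2>0,\qquad (|Z|^2)''=2|Z'|^2+2\Re(\kappa/a)I|Z|^2>0.
\]
So $Z$ is unbounded and $c_1\ne0$. A translation and a rotation make $c_1=1$. Then $q=e^{i\tau}A$ satisfies \eqref{tail}, with $v_0=\frac12(1,-i)^T$ and $v_1=c_2v_0$.

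\medskip\noindent\textbf{Stability and absence of a resonance.} We use the monotonicity of $A\mapsto\kappa|A|^2A$ for $|\Im\kappa|<\sqrt3\Re\kappa$, familiar from \cite{OY}. Let $w$ be the front or one of the waves. Suppose that $v$ solves the eigenvalue problem with $\Re\lambda\ge0$, and that $z=e^xv$ is bounded.

The derivative of the cubic term is $v\mapsto\kappa(2|w|^2v+w^2\bar v)$. As a real matrix, it has symmetric part at least $(2\Re\kappa-|\kappa|)|w|^2$. Let $\varphi$ be a compactly supported cutoff equal to one near $0$, and put $\varphi_N=\varphi(\cdot/N)$. Test the equation for $z$ with $\varphi_N^2\bar z$ and take real parts. This gives
\[
\iint\varphi_N^2\Big(\frac{\Re a}{2}|z_x|^2+\big[(2\Re\kappa-|\kappa|)|w|^2-\Re\mu\big]|z|^2\Big)\le C\iint(\varphi_N')^2|z|^2\le\frac CN.
\]
The bracket is positive everywhere. For the waves this is \eqref{branch}. For the front it holds because $\mu(0)=0$ and $q$ does not vanish. Letting $N\to\infty$ gives $z=0$. This proves the rest of (H2a) and of (H3), including the case $\lambda=0$. Theorem~\ref{main} now applies.\qed

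\end{document}
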